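\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\So}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DA}{\mathcal{D}(A)}
\newcommand{\ZT}{\mathcal{Z}_T}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\title{A short proof of local null controllability for a fluid-rigid body system with Navier slip conditions}
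\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Djebour on a rigid body moving in a two-dimensional viscous incompressible fluid with Navier slip conditions. For small data, a force supported in an arbitrary open part of the fluid brings the system to rest, with the body in a prescribed position. The shape of the body is arbitrary. The only Carleman estimate we use is the elementary one for the heat operator without boundary terms, whose proof is included. It is applied to the Laplacian of the velocity, cut off in a thin boundary layer, and the resulting error is absorbed by the energy identity.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a bounded open set $\Omega\subset\R^2$ and a compact set $\So\subset\R^2$ with non empty interior, both with regular (that is, $C^\infty$) boundary. Write $R_\theta$ for the rotation of angle $\theta$, and $y^\perp=(-y_2,y_1)$. When the body has position $h\in\R^2$ and orientation $\theta\in\R$, the body and the fluid fill the sets
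$$
\So_{h,\theta}=h+R_\theta\So,\qquad \F_{h,\theta}=\Omega\setminus\So_{h,\theta}.
$$
Along a motion $(h(t),\theta(t))$ we call these sets $\So(t)$ and $\F(t)$. The angular velocity of the body is $\omega=\theta'$, and its velocity field is $U_\So=h'+\omega(x-h)^\perp$.

The control is a force $v$ acting in a non empty open set $\Oc$ with $\overline{\Oc}\subset\Omega$. The velocity $U$ and the pressure $P$ of the fluid obey the Navier-Stokes equations, and the body obeys Newton's laws: for $t\in(0,T)$,
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_tU+(U\cdot\nabla)U-\nabla\cdot\TT(U,P)=v1_\Oc,\qquad \nabla\cdot U=0\qquad\text{in }\F(t),\\
&mh''=-\int_{\partial\So(t)}\TT(U,P)n\,d\Gamma,\qquad
J\omega'=-\int_{\partial\So(t)}(x-h)^\perp\cdot\TT(U,P)n\,d\Gamma.
\end{aligned}
\right.
\end{equation}
Here $\TT(U,P)=2\nu D(U)-PI_2$, where $D(U)$ is the symmetric part of $\nabla U$, and $\nu,m,J$ are positive constants. The unit normal $n$ points out of the fluid, and $\tau=n^\perp$. With friction coefficients $\beta_\Omega,\beta_\So\geq0$, the Navier conditions are
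\begin{equation}\label{BC}
\left\{
\begin{aligned}
U\cdot n&=0,&\quad [2\nu D(U)n+\beta_\Omega U]\cdot\tau&=0&&\text{on }\partial\Omega,\\
(U-U_\So)\cdot n&=0,&\quad [2\nu D(U)n+\beta_\So(U-U_\So)]\cdot\tau&=0&&\text{on }\partial\So(t).
\end{aligned}
\right.
\end{equation}
The initial data are
\begin{equation}\label{IC}
U(0)=u^0,\quad h(0)=h^0,\quad h'(0)=\ell^0,\quad\theta(0)=\theta^0,\quad\omega(0)=\omega^0,
\end{equation}
where $u^0\in[H^1(\F_{h^0,\theta^0})]^2$ satisfies
\begin{equation}\label{CC}
\nabla\cdot u^0=0,\qquad u^0\cdot n=0\ \text{ on }\partial\Omega,\qquad
\big(u^0-\ell^0-\omega^0(x-h^0)^\perp\big)\cdot n=0\ \text{ on }\partial\So_{h^0,\theta^0}.
\end{equation}
We work with strong solutions. This means that $(h,\theta)$ is of class $H^2$ and that, once transported to a fixed domain, $U$ is in $L^2(H^2)\cap C(H^1)\cap H^1(L^2)$ and $P$ is in $L^2(H^1)$. Such solutions are unique, up to adding a function of time to the pressure \cite{Wang}.

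Our purpose is to give a simple proof of the following result, due to Djebour \cite[Theorem 1.1]{Dj}.

\begin{Theorem}\label{main}
Let $T>0$, $\beta_\Omega\geq0$ and $\beta_\So>0$. Let $(h_T,\theta_T)$ be such that $\So_{h_T,\theta_T}\subset\Omega\setminus\overline{\Oc}$ and $\F_{h_T,\theta_T}$ is connected. There is $\varepsilon>0$ with the following property. If the initial data satisfy \eqref{CC} and
$$
\|u^0\|_{[H^1(\F_{h^0,\theta^0})]^2}+|h^0-h_T|+|\ell^0|+|\omega^0|+|\theta^0-\theta_T|\leq\varepsilon,
$$
then for some $v\in L^2(0,T;[L^2(\Oc)]^2)$ the system \eqref{NS}--\eqref{IC} has a strong solution on $[0,T]$ such that $\So(t)\subset\Omega\setminus\overline\Oc$ for all $t$ and
$$
U(T)=0,\quad h(T)=h_T,\quad h'(T)=0,\quad\theta(T)=\theta_T,\quad\omega(T)=0.
$$
\end{Theorem}

Moving the origin to $h_T$ and replacing $\So$ by $R_{\theta_T}\So$, we reduce to $h_T=0$, $\theta_T=0$, and we put $\F=\Omega\setminus\So$. It is enough to treat small $T$, because a system at rest stays at rest when $v=0$.

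For the no-slip condition, results of this type were obtained by Imanuvilov and Takahashi \cite{IT} and by Boulakia and Osses \cite{BO} in dimension two, and by Boulakia and Guerrero \cite{BG} in dimension three. For a fluid without a body, Navier conditions were treated by Guerrero \cite{G06}. On the observability of the Stokes system, see also Chaves-Silva and Lebeau \cite{CSL} and, for general boundary conditions, Le Rousseau and Robbiano \cite{LRR}.

The proof of Theorem \ref{main} in \cite{Dj} combines two Carleman estimates up to the boundary: one for the Laplacian with non homogeneous Navier conditions, and one for the vorticity. Their boundary terms are estimated through $H^4$ regularity for the coupled evolution problem and fractional interpolation in time. The position is then reached through unique continuation for the time-dependent Stokes system, and the nonlinear problem is solved in weighted spaces.

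The proof below uses none of these steps and no result of \cite{Dj}. It has three parts.
\begin{itemize}
\item \emph{Observability.} If $u$ is the velocity in the linearized problem, then $\Delta u$ solves the heat equation. We multiply it by a factor vanishing to second order on $\partial\F$, so that the Carleman computation produces no boundary term. If $s=s(t)$ is the Carleman parameter, this costs a power of $s$. Outside a layer of width $s^{-3/4}$, the exponential weight gains any power of $s$. Inside the layer, the width gains $s^{-3/4}$ at the price of one derivative, and by the energy identity one derivative costs only $s^{5/8}$.
\item \emph{Position.} Every rigid velocity occurs in a controlled steady state of the linearized velocity equations. Going from rest to this state and back moves the body by an explicit amount.
\item \emph{Nonlinear problem.} The linear control leaves a quadratic error, which we remove by repeating the construction on shrinking time intervals.
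\end{itemize}

Several ideas are borrowed. The weight and the computation of Appendix \ref{app} go back to Fursikov and Imanuvilov \cite{FI}. Eliminating the pressure by differentiation, and compensating for the lost boundary conditions by regularity estimates with weights depending only on time, is the strategy of Guerrero \cite{G07} and of Coron and Guerrero \cite{CG}; it is also followed in \cite{BG,Dj}. The change of variables is an explicit variant of the one in \cite{Tak}. The final iteration is that of Alabau-Boussouira, Cannarsa and Urbani \cite{ACU} and of Marbach \cite{Mar}. It is related to the source term method \cite{LTT}, and is applied to a fluid model in \cite{HS}. What we add is the boundary layer argument and the construction for the position. We do not recover the Carleman inequality with source terms of \cite{Dj}, which the theorem does not require.

Section \ref{prel} sets up the linear problem, and Section \ref{chg} transports the nonlinear one to $\F$. Section \ref{ell} contains two elliptic estimates, which are used in Section \ref{obs} to prove observability. The linearized system is controlled in Section \ref{lin}, and Theorem \ref{main} is proved in Section \ref{fix}.

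\section{Preliminaries}\label{prel}

From now on $T\leq1$, and constants denoted by $C$ or $c$ do not depend on $T$. The norms of $L^2(\F)$ and $L^2(\Oc)$ are written $\|\cdot\|$ and $\|\cdot\|_\Oc$, and the norm of a control in $L^2(0,T;[L^2(\Oc)]^2)$ is written $\|v\|_{L^2}$. We set $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl u=\partial_1u_2-\partial_2u_1$, so that $\Delta u=\nabla^\perp\curl u$ when $\nabla\cdot u=0$.

Fix $\chi\in C_c^\infty(\Omega\setminus\overline\Oc)$ equal to $1$ near $\So$. The velocities are gathered in a triple $z=(u,\ell,\omega)$ of the Hilbert space $[L^2(\F)]^2\times\R^2\times\R$, with squared norm $\|u\|^2+m|\ell|^2+J\omega^2$. We call $u$ the fluid component of $z$. To $z$ we attach the smooth divergence free field
$$
r=\nabla^\perp\Big[\chi(y)\Big(\ell\cdot y^\perp+\frac\omega2|y|^2\Big)\Big],
$$
which equals $\ell+\omega y^\perp$ near $\So$ and vanishes near $\partial\Omega$. In particular $D(r)=0$ near $\partial\F$. With $\beta=\beta_\Omega$ on $\partial\Omega$ and $\beta=\beta_\So$ on $\partial\So$, the Navier conditions in the fixed domain read
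\begin{equation}\label{nav}
(u-r)\cdot n=0,\qquad[2\nu D(u)n+\beta(u-r)]\cdot\tau=0\qquad\text{on }\partial\F.
\end{equation}
Set
$$
\HH=\{z\;|\;\nabla\cdot u=0\text{ in }\F,\ (u-r)\cdot n=0\text{ on }\partial\F\},\qquad
\VV=\{z\in\HH\;|\;u\in[H^1(\F)]^2\},
$$
and let $\PP$ be the orthogonal projection onto $\HH$. The Helmholtz decomposition and Green's formula give
\begin{equation}\label{perp}
\HH^\perp=\Big\{\Big(\nabla p,\ -\frac1m\int_{\partial\So}pn\,d\Gamma,\ -\frac1J\int_{\partial\So}p\,y^\perp\cdot n\,d\Gamma\Big)\;\Big|\;p\in H^1(\F)\Big\}.
\end{equation}
The fluid-body operator is defined on $\DA=\{z\in\VV\;|\;u\in[H^2(\F)]^2\text{ and \eqref{nav} holds}\}$ by
\begin{equation}\label{A}
Az=\PP\Big(-\nu\Delta u,\ \frac{2\nu}m\int_{\partial\So}D(u)n\,d\Gamma,\ \frac{2\nu}J\int_{\partial\So}y^\perp\cdot D(u)n\,d\Gamma\Big).
\end{equation}
The next statement belongs to the well-posedness theory, see \cite[Section 3]{Wang}. We recall why it holds.

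\begin{Proposition}\label{sa}
The operator $A$ is self-adjoint and non negative on $\HH$, its resolvent is compact, and $\mathcal D(A^{1/2})=\VV$. Put $\|z\|_k=\|(1+A)^{k/2}z\|_\HH$ for $k\geq0$. For $k=0,1,2$, this norm is equivalent to $\|u\|_{H^k(\F)}+|\ell|+|\omega|$.
\end{Proposition}

\begin{proof}
By Korn's inequality, the quadratic form $2\nu\|D(u)\|^2+\int_{\partial\F}\beta|u-r|^2d\Gamma$ is closed on $\VV$, which is densely and compactly embedded in $\HH$. By Green's formula, the associated self-adjoint operator extends $A$. If $z$ is in its domain, then $u-r$ is a weak $H^1$ solution of the steady Stokes system with homogeneous Navier conditions and a source in $L^2$. Such a solution is in $H^2$, with norm bounded by its $L^2$ norm and that of the source \cite{BdV,Wang}. Hence $z\in\DA$.
\end{proof}

By \eqref{perp} and \eqref{A}, if $z\in\DA$ and $g$ is the fluid component of $Az$, then $g+\nu\Delta u$ is a gradient. Therefore
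\begin{equation}\label{vort}
-\nu\Delta\curl u=\curl g\quad\text{in }\F.
\end{equation}

Define the bounded operators $Bv=\PP(v1_\Oc,0,0)$ and $\mathcal Cz=(\ell,\omega)$. Then $B^*z=u|_\Oc$. Also $\mathcal C$ maps $\DA$ onto $\R^3$, since $(r,\ell,\omega)\in\DA$ for every $(\ell,\omega)$. The full state is $Z=(z,a)\in\VV\times\R^3$, where $a=(h,\theta)$, and we write $|Z|=\|z\|_1+|a|$. The linearized system with a source $G=(G_1,G_2)$ is
\begin{equation}\label{LS}
z'+Az=Bv+G_1,\qquad a'=\mathcal Cz+G_2,\qquad Z(0)=Z^0.
\end{equation}
Let $\ZT$ be the Banach space of those $Z\in C([0,T];\VV\times\R^3)$ for which
$$
\|Z\|_{\ZT}=\sup_{[0,T]}|Z|+\|z\|_{L^2(0,T;\DA)}+\|Z'\|_{L^2(0,T;\HH\times\R^3)}<\infty.
$$
Expanding in eigenvectors of $A$ and testing the first equation with $(1+A)z$, one sees that \eqref{LS} has a unique solution in $\ZT$, and that
\begin{equation}\label{maxreg}
\|Z\|_{\ZT}\leq C\big(|Z^0|+\|v\|_{L^2}+\|G\|_{L^2(0,T;\HH\times\R^3)}\big).
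\end{equation}

\section{Change of variables}\label{chg}

For $a=(h,\theta)$, put
$$
X_a(y)=y+\chi(y)(h+R_\theta y-y),\qquad M_a=\frac{\nabla X_a}{\det\nabla X_a}.
$$
Choose $\varrho_0>0$ such that $|\nabla X_a-I_2|\leq1/2$ when $|a|\leq\varrho_0$. For these $a$, the map $X_a$ is a diffeomorphism of $\R^2$. It is the rigid motion $h+R_\theta y$ near $\So$, and the identity near $\overline\Oc\cup(\R^2\setminus\Omega)$. Hence it maps $\F$ onto $\F_{h,\theta}$. Writing $X=X_{a(t)}$ and $M=M_{a(t)}$, we define new unknowns $u,p,\ell$ by
$$
U\circ X=Mu,\qquad P\circ X=p,\qquad h'=R_\theta\ell.
$$

By the Piola identity, $\nabla\cdot u=(\det\nabla X)(\nabla\cdot U)\circ X$, so incompressibility is preserved. Near $\partial\So$ we have $M=R_\theta$, $U_\So\circ X=R_\theta r$ and $\TT(U,P)\circ X=R_\theta\TT(u,p)R_\theta^*$. Thus \eqref{BC} becomes \eqref{nav}, and Newton's laws become
$$
m\ell'=-\int_{\partial\So}\TT(u,p)n\,d\Gamma-m\omega\ell^\perp,\qquad
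J\omega'=-\int_{\partial\So}y^\perp\cdot\TT(u,p)n\,d\Gamma.
$$
Set $\nabla_X=((\nabla X)^*)^{-1}\nabla$ and $\Delta_X=\nabla_X\cdot\nabla_X$. We compose the momentum equation with $X$ and multiply it by $(\nabla X)^*$. This turns the pressure term into $\nabla p$, and gives
$$
\partial_tu-\nu\Delta u+\nabla p=v1_\Oc+f\quad\text{in }(0,T)\times\F,
$$
where
\begin{multline*}
f=\big(I_2-(\nabla X)^*M\big)\partial_tu+\nu\big((\nabla X)^*\Delta_X(Mu)-\Delta u\big)\\
-(\nabla X)^*\Big[(\partial_tM)u+\big((Mu-\partial_tX)\cdot\nabla_X\big)(Mu)\Big].
\end{multline*}
In this formula, $\partial_tX$ and $\partial_tM$ stand for the derivatives of $X_a$ and $M_a$ with respect to $a$ in the direction $(R_\theta\ell,\omega)$.

In view of \eqref{perp}, as long as $|a|\leq\varrho_0$, the system \eqref{NS}--\eqref{IC} is therefore equivalent to \eqref{LS} with
\begin{equation}\label{NL}
G=N(Z):=\Big(\PP(f,-\omega\ell^\perp,0),\ \big((R_\theta-I_2)\ell,0\big)\Big).
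\end{equation}
Under the assumptions of Theorem \ref{main}, with $\varepsilon$ small, the transformed initial state $Z^0$ lies in $\VV\times\R^3$ by \eqref{CC}, and $|Z^0|\leq C\varepsilon$.

\begin{Lemma}\label{lip}
We have $N(0)=0$. If $Z$ and $\widetilde Z$ have norm at most $\varrho\leq\varrho_0$ in $\ZT$, then
$$
\|N(Z)-N(\widetilde Z)\|_{L^2(0,T;\HH\times\R^3)}\leq C\varrho\|Z-\widetilde Z\|_{\ZT}.
$$
\end{Lemma}

\begin{proof}
The formulas above have the form
$$
N(Z)=K_0(a)z'+K_1(a)z+K_2(a)[z,z].
$$
Here $K_0(a)$ is linear on $\HH$, $K_1(a)$ is linear on $\DA$, and $K_2(a)$ is bilinear on $\VV\times\DA$. All three are bounded with values in $\HH\times\R^3$; for the convective term this follows from $H^1(\F)\subset L^4(\F)$. Their coefficients are smooth in $(a,y)$, so they are Lipschitz in operator norm on $\{|a|\leq\varrho_0\}$. Moreover $K_0(0)=0$ and $K_1(0)=0$, because $X_0$ is the identity. It remains to bound $a$ and $\|z\|_1$ in $L^\infty(0,T)$, and $\|z'\|_0$ and $\|z\|_2$ in $L^2(0,T)$, and likewise for $\widetilde Z$ and $Z-\widetilde Z$.
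\end{proof}

\section{Elliptic estimates with Navier slip boundary conditions}\label{ell}

The assumption $\beta_\So>0$ is used only in the following lemma.

\begin{Lemma}\label{uc}
If $z\in\DA$ satisfies $\Delta^2u=0$ in $\F$ and $u=0$ in $\Oc$, then $z=0$.
\end{Lemma}

\begin{proof}
Biharmonic functions are analytic and $\F$ is connected, so $u=0$. Then \eqref{nav} gives $r\cdot n=0$ and $\beta_\So\,r\cdot\tau=0$ on $\partial\So$. Thus $\ell+\omega y^\perp$ vanishes on $\partial\So$, which forces $\ell=0$ and $\omega=0$.
\end{proof}

\begin{Proposition}\label{pell}
The eigenvectors of $A$ have fluid components in $[C^\infty(\overline\F)]^2$. Moreover,
\begin{align}
\|z\|_2&\leq C\big(\|\Delta u\|+\|u\|_\Oc\big)&&\text{for }z\in\DA,\label{coer}\\
\|u\|_{H^3(\F)}&\leq C\|z\|_3&&\text{for }z\in\mathcal D(A^{3/2}).\label{H3}
\end{align}
\end{Proposition}

\begin{proof}
If \eqref{coer} fails, there is a sequence $(z_j)$ with $\|z_j\|_2=1$ and $\|\Delta u_j\|+\|u_j\|_\Oc\to0$. A subsequence converges weakly in $\DA$, and its limit is $0$ by Lemma \ref{uc}. By \eqref{A},
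$$
1=\|z_j\|_2\leq C\big(\|\Delta u_j\|+\|\nabla u_j\|_{L^2(\partial\So)}+\|z_j\|_0\big).
$$
The trace map $H^1(\F)\to L^2(\partial\So)$ and the embedding $\DA\subset\HH$ are compact. So the right side tends to $0$ along the subsequence, a contradiction.

We turn to regularity. Let $z\in\DA$ and $\widetilde u=u-r$. Differentiating $\widetilde u\cdot n=0$ along the boundary and using \eqref{nav}, we find
\begin{equation}\label{bvort}
\curl\widetilde u=2D(\widetilde u)n\cdot\tau-2\,\partial_\tau\widetilde u\cdot n=\Big(2\,\partial_\tau n-\frac\beta\nu\tau\Big)\cdot\widetilde u\quad\text{on }\partial\F.
\end{equation}
Let $k\geq2$, and suppose that $u$ is in $H^k(\F)$ and that the fluid component $g$ of $Az$ is in $H^{k-1}(\F)$. By \eqref{vort} and \eqref{bvort}, $\curl u$ solves a Dirichlet problem for the Laplacian with source in $H^{k-2}(\F)$ and boundary value in $H^{k-1/2}(\partial\F)$. Hence $\curl u\in H^k(\F)$. A square integrable, divergence free field which is tangent to the boundary and has its curl in $H^k$ belongs to $H^{k+1}$, with the corresponding estimate \cite[Appendix I]{Tem}. Applying this to $\widetilde u$, we get
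$$
\|u\|_{H^{k+1}(\F)}\leq C_k\big(\|g\|_{H^{k-1}(\F)}+\|u\|_{H^k(\F)}+|\ell|+|\omega|\big).
$$
The case $k=2$ and Proposition \ref{sa} give \eqref{H3}. For an eigenvector, $g$ is a multiple of $u$, and smoothness follows by induction on $k$.
\end{proof}

\section{Observability of the linearized system}\label{obs}

Let $L=\nu^{-1}\partial_t-\Delta$ and
\begin{equation}\label{s}
s(t)=t^{-4}+(T-t)^{-4},\qquad\text{so that}\qquad s\geq T^{-4}\geq1,\quad|s'|\leq4s^{5/4}.
\end{equation}
Fix an open disc $\Oc_0\subset\Oc$. Proposition \ref{pcar} provides $\psi\in C^\infty(\overline\F)$, independent of $T$, with
\begin{equation}\label{psi}
\psi=0\ \text{ on }\partial\F,\qquad c\dist(\cdot,\partial\F)\leq\psi\leq\frac14\ \text{ in }\F\quad(c>0),
\end{equation}
such that, for $T$ small,
\begin{equation}\label{car}
\int_0^Ts^3e^{-2s}\|e^{s\psi}q\|^2dt\leq C\int_0^Te^{-2s}\|e^{s\psi}Lq\|^2dt+C\int_0^Ts^3e^{-3s/2}\|q\|_{L^2(\Oc_0)}^2dt
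\end{equation}
for every \emph{admissible} $q$. By this we mean that $q$ is smooth on $(0,T)\times\overline\F$, that $q$ and $\nabla q$ vanish on $(0,T)\times\partial\F$, and that $q$, $\partial_tq$ and their space derivatives of order at most two are $O(s^k)$ for some $k$.

\begin{Proposition}\label{pobs}
There are $T_0\in(0,1]$ and $C>0$ such that, for $T\leq T_0$ and $z^0\in\HH$, the solution $z(t)=e^{-tA}z^0$ satisfies
\begin{equation}\label{obsineq}
\|z(T)\|_0^2\leq e^{C/T^4}\int_0^T\|u\|_\Oc^2\,dt.
\end{equation}
\end{Proposition}

\begin{proof}
By density, we may assume that $z^0$ is a finite sum of eigenvectors. Then $u$ is smooth on $[0,T]\times\overline\F$, and all the integrals below are finite. Let $w=\Delta u=\nabla^\perp\curl u$. By \eqref{vort} with $g=-\partial_tu$, and by \eqref{H3},
$$
Lw=0,\qquad\|w\|_{H^1(\F)}\leq C\|z\|_3.
$$
We set
$$
E=\int_0^T\|u\|_\Oc^2\,dt,\qquad I=\int_0^Ts^7e^{-2s}\|z\|_2^2\,dt,
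$$
and we prove that $I\leq CE$.

\medskip\noindent\textbf{Step 1: Cutting off at the boundary.}
Let $\Theta(\sigma)=(1-e^{-\sigma})^2$ and $q=\Theta(s\psi)w$. Since $\Theta(0)=\Theta'(0)=0$, the components of $q$ are admissible. From $Lw=0$ we get
$$
Lq=\Big[\Theta'(s\psi)\big(\nu^{-1}s'\psi-s\Delta\psi\big)-s^2\Theta''(s\psi)|\nabla\psi|^2\Big]w-2s\,\Theta'(s\psi)(\nabla\psi\cdot\nabla)w.
$$
As $|\Theta'(\sigma)|+|\Theta''(\sigma)|\leq4e^{-\sigma}$ for $\sigma\geq0$, it follows that
$$
\|e^{s\psi}Lq\|\leq Cs^2\|w\|_{H^1(\F)}\leq Cs^2\|z\|_3.
$$
For the local term in \eqref{car}, we use $|q|\leq|\Delta u|$, interpolation between $L^2(\Oc_0)$ and $H^3(\Oc_0)$, and Young's inequality:
$$
s^3e^{-3s/2}\|q\|_{L^2(\Oc_0)}^2\leq Ce^{-4s/3}\|u\|_\Oc^{2/3}\|z\|_3^{4/3}\leq C\big(\|u\|_\Oc^2+e^{-2s}\|z\|_3^2\big).
$$
Thus \eqref{car} yields
\begin{equation}\label{st1}
\int_0^Ts^3e^{-2s}\|e^{s\psi}q\|^2dt\leq C\int_0^Ts^4e^{-2s}\|z\|_3^2\,dt+CE.
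\end{equation}

\medskip\noindent\textbf{Step 2: The boundary layer.}
Fix a tubular neighborhood of $\partial\F$ of width $d$. On each inward normal segment, $\sup|w|^2\leq\int_0^d(d^{-1}|w|^2+2|w||\nabla w|)$. By \eqref{psi}, the set $\{\psi<\delta\}$ lies within distance $\delta/c$ of $\partial\F$. Integrating along the boundary, we obtain for small $\delta$
$$
\int_{\{\psi<\delta\}}|w|^2dy\leq C\delta\,\|w\|\,\|w\|_{H^1(\F)}.
$$
We add $\int_{\{\psi\geq\delta\}}|w|^2dy\leq\|w\|\,\|w\|_{L^2(\{\psi\geq\delta\})}$ and cancel a factor $\|w\|$:
$$
\|w\|\leq C\delta\|w\|_{H^1(\F)}+\|w\|_{L^2(\{\psi\geq\delta\})}.
$$
Take $\delta=s^{-3/4}\leq T^3$. On $\{\psi\geq\delta\}$ we have $s\psi\geq s^{1/4}$, and so
$$
e^{s\psi}\Theta(s\psi)=2\big(\cosh(s\psi)-1\big)\geq\frac{2}{8!}(s\psi)^8\geq\frac2{8!}s^2.
$$
Hence $|w|\leq Cs^{-2}e^{s\psi}|q|$ on this set. Together with \eqref{coer}, this gives, for every $t\in(0,T)$,
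$$
\|z\|_2\leq C\big(s^{-3/4}\|z\|_3+s^{-2}\|e^{s\psi}q\|+\|u\|_\Oc\big).
$$
We square this inequality, multiply by $s^7e^{-2s}$, integrate in time and use \eqref{st1}. Since $s^4\leq s^{11/2}$ and $s^7e^{-2s}\leq C$, we find
\begin{equation}\label{st2}
I\leq C\int_0^T\rho\,\|z\|_3^2\,dt+CE,\qquad\text{where }\rho=s^{11/2}e^{-2s}.
\end{equation}

\medskip\noindent\textbf{Step 3: The energy identity.}
The equation $z'+Az=0$ implies $\|z\|_3^2=\|z\|_2^2-\frac12\frac d{dt}\|z\|_2^2$. The weight $\rho$ vanishes at $0$ and $T$, and $|\rho'|\leq Cs^{5/4}\rho$ by \eqref{s}. Therefore
$$
\int_0^T\rho\,\|z\|_3^2\,dt=\int_0^T\Big(\rho+\frac{\rho'}2\Big)\|z\|_2^2\,dt\leq C\int_0^Ts^{27/4}e^{-2s}\|z\|_2^2\,dt\leq CT\,I,
$$
because $s^{-1/4}\leq T$. For $T$ small, \eqref{st2} now gives $I\leq CE$.

Finally, on $(T/3,2T/3)$ we have $1\leq s\leq162\,T^{-4}$ and $\|z(t)\|_2\geq\|z(T)\|_0$. So $I\geq\frac T3e^{-324/T^4}\|z(T)\|_0^2$, and \eqref{obsineq} follows.
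\end{proof}

\section{Null controllability of the linearized system}\label{lin}

By the duality between final state observability and null controllability \cite[Theorem 2.44]{Cor}, Proposition \ref{pobs} has the following consequence. For $T\leq T_0$ and $z^0\in\HH$, there is a pair $(z,v)$ with
\begin{equation}\label{nc}
z'+Az=Bv,\qquad z(0)=z^0,\qquad z(T)=0,\qquad\|v\|_{L^2}\leq e^{C/T^4}\|z^0\|_0.
\end{equation}
To control the position as well, we use steady states. The next lemma amounts to the Hautus test for \eqref{LS} at the eigenvalue $0$.

\begin{Lemma}\label{steady}
For every $b\in\R^3$ there are $z_b\in\DA$ and $v_b\in[L^2(\Oc)]^2$ such that
$$
Az_b=Bv_b,\qquad\mathcal Cz_b=b,\qquad\|z_b\|_2+\|v_b\|_\Oc\leq C|b|.
$$
\end{Lemma}

\begin{proof}
It is enough to show that $(z,v)\mapsto(Az-Bv,\mathcal Cz)$ maps $\DA\times[L^2(\Oc)]^2$ onto $\HH\times\R^3$. Its restriction to $v=0$ is a compact perturbation of the Fredholm operator $z\mapsto((1+A)z,0)$. Its range thus contains a closed subspace of finite codimension, and is closed.

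Let $(\varphi,\gamma)$ be orthogonal to this range. Then $B^*\varphi=0$ and, since $A$ is self-adjoint, $\varphi\in\DA$ with
$$
A\varphi=-\mathcal C^*\gamma=-\PP\big(0,\ m^{-1}(\gamma_1,\gamma_2),\ J^{-1}\gamma_3\big).
$$
By \eqref{perp}, the fluid component of $A\varphi$ is a gradient. By \eqref{vort}, the fluid component of $\varphi$ has harmonic curl, so it is biharmonic. It vanishes in $\Oc$, and Lemma \ref{uc} gives $\varphi=0$. Then $\gamma$ is orthogonal to $\mathcal C(\DA)=\R^3$, so $\gamma=0$.
\end{proof}

\begin{Proposition}\label{plin}
There is $c_0>0$ such that, for $T\leq T_0$ and $Z^0\in\VV\times\R^3$, one can find a control $v$ for which the solution $\overline Z$ of \eqref{LS} with $G=0$ satisfies
$$
\overline Z(T)=0,\qquad\|v\|_{L^2}+\|\overline Z\|_{\ZT}\leq e^{c_0/T^4}|Z^0|.
$$
\end{Proposition}

\begin{proof}
Write $Z^0=(z^0,a^0)$. Let $(z_1,v_1)$ be given by \eqref{nc}, and put
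$$
b=-\frac2T\Big(a^0+\int_0^T\mathcal Cz_1\,dt\Big).
$$
Let $(z_2,v_2)$ be given by \eqref{nc} on $[0,T/2]$, with initial state $z_b$. Define
$$
(z_3,v_3)(t)=
\begin{cases}
(z_b,v_b)-(z_2,v_2)(t),&0\leq t\leq T/2,\\
(z_2,v_2)(t-T/2),&T/2<t\leq T.
\end{cases}
$$
Both pieces solve $z'+Az=Bv$, and both take the value $z_b$ at $T/2$. Moreover $z_3(0)=z_3(T)=0$. The two integrals of $z_2$ cancel, so that
$$
\int_0^T\mathcal Cz_3\,dt=\frac T2\,\mathcal Cz_b=\frac T2\,b.
$$
The control $v=v_1+v_3$ therefore produces $z=z_1+z_3$, with $z(T)=0$ and $a(T)=a^0+\int_0^T\mathcal Cz\,dt=0$. The bound follows from \eqref{nc}, Lemma \ref{steady} and \eqref{maxreg}.
\end{proof}

\section{Fixed point and iteration}\label{fix}

We first apply the linear control to the nonlinear system on a single time interval.

\begin{Lemma}\label{step}
There is $c_1>0$ such that the following holds with $\Lambda=\Lambda(T)=e^{c_1/T^4}$. If $T\leq T_0$ and $|Z^0|\leq\Lambda^{-2}$, there are a control $v$ and a solution $Z\in\ZT$ of \eqref{LS}, \eqref{NL} with
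$$
\|v\|_{L^2}+\|Z\|_{\ZT}\leq\Lambda^{-1}\leq\varrho_0,\qquad|Z(T)|\leq\Lambda^{-3}.
$$
\end{Lemma}

\begin{proof}
Let $K=e^{c_0/T^4}$, and let $C_1$ be the product of the constants in \eqref{maxreg} and Lemma \ref{lip}. Choose $c_1$ so that $\Lambda\geq4(1+C_1+\varrho_0^{-1})K^2$ for all $T\leq1$. Then $\varrho=2K\Lambda^{-2}$ satisfies
$$
2\varrho\leq\Lambda^{-1}\leq\varrho_0,\qquad C_1\varrho\leq\frac12,\qquad C_1\varrho^2\leq\Lambda^{-3}.
$$
Take $v$ and $\overline Z$ from Proposition \ref{plin}, so that $\|v\|_{L^2}+\|\overline Z\|_{\ZT}\leq\varrho/2$. For $Z$ in the closed ball of radius $\varrho$ of $\ZT$, let $\Phi(Z)$ solve \eqref{LS} with the data $Z^0$, $v$ and $G=N(Z)$. The map $\Phi$ is $C_1\varrho$-Lipschitz and $\Phi(0)=\overline Z$, so it is a contraction of this ball into itself. Since $\overline Z(T)=0$, its fixed point $Z$ satisfies
\[
|Z(T)|\leq\|\Phi(Z)-\Phi(0)\|_{\ZT}\leq C_1\varrho^2\leq\Lambda^{-3}.\qedhere
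\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $T\leq T_0$. Set
$$
t_k=\big(1-(2/3)^{k/4}\big)T,\qquad\Lambda_k=\Lambda(t_{k+1}-t_k)\qquad(k\geq0).
$$
Then $t_k$ increases from $0$ to $T$, $\Lambda_0>1$ and $\Lambda_{k+1}=\Lambda_k^{3/2}$. Choose $\varepsilon$ so small that the transformed initial state satisfies $|Z^0|\leq\Lambda_0^{-2}$.

Suppose that $Z$ and $v$ have been built on $[0,t_k]$, with $|Z(t_k)|\leq\Lambda_k^{-2}$. The system is autonomous, so Lemma \ref{step} extends them to $[t_k,t_{k+1}]$. Their norms on this interval are at most $\Lambda_k^{-1}$, and
$$
|Z(t_{k+1})|\leq\Lambda_k^{-3}=\Lambda_{k+1}^{-2}.
$$
By induction, $Z$ and $v$ are defined on $[0,T)$. Since $\sum_k\Lambda_k^{-1}<\infty$, we have $v\in L^2(0,T;[L^2(\Oc)]^2)$ and $Z\in\ZT$, with $Z(T)=0$.

Furthermore $|a(t)|\leq\varrho_0$ for all $t$, so the change of variables of Section \ref{chg} can be undone, the pressure being recovered from \eqref{perp}. We obtain a strong solution of \eqref{NS}--\eqref{IC} with $\So(t)=X_{a(t)}(\So)\subset\Omega\setminus\overline\Oc$. The equality $Z(T)=0$ is the required final condition.
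\end{proof}

\begin{Remark}
Theorem \ref{main} also holds for $\beta_\So=0$ if $\So$ is not a disc. Only Lemma \ref{uc} has to be checked. If a non zero rigid field is tangent to $\partial\So$, its flow preserves the compact set $\So$, so $\So$ is invariant under all rotations about a point. As $\F$ is connected, $\So$ is then a disc.
\end{Remark}

\appendix
\section{A Carleman estimate without boundary terms}\label{app}

The following is an easy case of the classical computation of \cite{FI}.

\begin{Proposition}\label{pcar}
There is $\psi\in C^\infty(\overline\F)$ satisfying \eqref{psi} such that \eqref{car} holds for all sufficiently small $T$ and all admissible $q$.
\end{Proposition}

\begin{proof}
Since $\F$ is bounded, connected and smooth, there is $\eta\in C^\infty(\overline\F)$ with $\eta>0$ in $\F$, $\eta=0$ on $\partial\F$ and $\nabla\eta\neq0$ on $\overline\F\setminus\Oc_0$; see \cite[Lemma 1.1]{FI} or \cite[Lemma 2.68]{Cor}. Let $\kappa$ be the maximum of the operator norm of $\nabla^2\eta$. Fix $\lambda>0$ such that $\lambda|\nabla\eta|^2>2\kappa$ on $\overline\F\setminus\Oc_0$, and put
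$$
\psi=\alpha(e^{\lambda\eta}-1),\qquad\mu=2\kappa\alpha\lambda e^{\lambda\eta},
$$
with $\alpha>0$ so small that $\psi\leq1/4$. Then \eqref{psi} holds. From $\nabla^2\psi=\alpha\lambda e^{\lambda\eta}(\nabla^2\eta+\lambda\nabla\eta\otimes\nabla\eta)$ we get
\begin{equation}\label{conv}
2\nabla^2\psi+\mu I_2\geq0\ \text{ on }\overline\F,\qquad
(2\nabla^2\psi-\mu I_2)\nabla\psi\cdot\nabla\psi\geq c>0\ \text{ on }\overline\F\setminus\Oc_0.
\end{equation}

Let $\phi=e^{s(\psi-1)}q$, and define
$$
L_1\phi=-\Delta\phi-s^2|\nabla\psi|^2\phi,\qquad
L_2\phi=\nu^{-1}\partial_t\phi+2s\nabla\psi\cdot\nabla\phi+s(\Delta\psi+\mu)\phi.
$$
A direct computation gives
$$
L_1\phi+L_2\phi=e^{s(\psi-1)}Lq+\big(\nu^{-1}s'(\psi-1)+s\mu\big)\phi.
$$
Hence, by \eqref{s} and with integrals over $(0,T)\times\F$,
\begin{equation}\label{up}
\iint L_1\phi\,L_2\phi\leq\frac14\iint|L_1\phi+L_2\phi|^2\leq\iint e^{2s(\psi-1)}|Lq|^2+C\iint s^{5/2}\phi^2.
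\end{equation}
We integrate by parts on the left side. No boundary term appears, because $\phi$ and $\nabla\phi$ vanish on $\partial\F$ and decay exponentially at $t=0$ and $t=T$. The two terms of $L_1\phi$ contribute
\begin{align*}
-\iint\Delta\phi\,L_2\phi&=\iint s\,(2\nabla^2\psi+\mu I_2)\nabla\phi\cdot\nabla\phi-\frac12\iint s\,\Delta(\Delta\psi+\mu)\,\phi^2,\\
-\iint s^2|\nabla\psi|^2\phi\,L_2\phi&=\iint s^3\big[(2\nabla^2\psi-\mu I_2)\nabla\psi\cdot\nabla\psi\big]\phi^2+\frac1\nu\iint ss'|\nabla\psi|^2\phi^2.
\end{align*}
Adding these identities and using \eqref{conv}, \eqref{up} and \eqref{s}, we obtain
$$
\iint s^3\phi^2\leq C\iint e^{2s(\psi-1)}|Lq|^2+C\int_0^T\!\!\int_{\Oc_0}s^3\phi^2+C\iint s^{5/2}\phi^2.
$$
Since $s^{5/2}\leq T^2s^3$, the last term is absorbed when $T$ is small. Finally $\phi^2\leq e^{-3s/2}q^2$, which gives \eqref{car}.
\end{proof}

\end{document}
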